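\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[top=35mm, bottom=25mm, left=30mm, right=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\newcommand{\kk}{\Bbbk}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\NN}{\mathbb N}

\begin{document}

\title[Regular quotients via prime filtrations]
{Regular quotients of letterplace and co-letterplace ideals
via prime filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fl{\o}ystad, Greve and Herzog showed that an isotone map with left
strict chain fibers gives a regular sequence of variable differences
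modulo a letterplace ideal $L(n,P;\cJ)$ or a co-letterplace ideal
$L(P,n;\cJ)$. We give a short proof, the same for both classes.
One recursion along $P$ filters the two quotient rings by polynomial
rings, and the differences stay linearly independent in each of these.
The map need not be isotone.
\end{abstract}

\maketitle

\section*{Introduction}

Strongly stable ideals generated in one degree, multichain ideals, and
initial ideals of generic determinantal ideals can all be obtained by
identifying variables in the letterplace or co-letterplace ideals of a
finite poset $P$. The main result of Fl{\o}ystad, Greve and Herzog
\cite[Theorems 2.1, 2.2, 5.6 and 5.12]{FGH} is that such an
identification divides out by a regular sequence, provided it comes
from an isotone map with {\it left strict chain fibers}. In particular
it preserves graded Betti numbers. Here we prove all four statements
from the definitions. The only algebra we use is the snake lemma, and
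the fact that independent linear forms in a polynomial ring are a
regular sequence.

The proof in \cite[Section 8]{FGH} identifies two variables at a time.
It constructs intermediate posets and rules out zero divisors in the
intermediate rings, by one case analysis for $L(n,P)$ and by a
different and longer one for $L(P,n;\cJ)$. The ideals $L(n,P;\cJ)$ are
then reached through their Cohen-Macaulay property. The extension to
infinite poset ideals in \cite{FlP} follows the same plan.

\medskip
We work instead in the original ring. To each monomial we attach an
isotone map $\phi : P \to [n+1]$, in two dual ways. Sorting the
monomials by these maps filters the letterplace and the co-letterplace
quotient ring. Each factor is a polynomial ring, obtained by killing the
variables in the graph $\Ga\phi$ in the first case, and those in the
ascent $\La\phi$ in the second. The hypothesis on fibers ensures that no
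two of the killed variables are identified with each other. So the
whole sequence is regular on each factor, and therefore on the ring.

\medskip
Several ingredients come from earlier work. The set $\La\phi$ is from
\cite[Section 5]{FGH}, where, following \cite{EHM}, it describes the
linear quotients of $L(P,n;\cJ)$. Our Lemma \ref{LemMap} is a variant of
\cite[Lemmas 5.7 and 5.8]{FGH}. Our filtration in the letterplace case
is the shelling dual to these linear quotients, read as a filtration in
the manner of Dress \cite{Dr}. Graphs and ascents of maps to $[n+1]$
occur in Fl{\o}ystad's work on profunctors and Alexander duality
\cite{FlPro}. Filtrations of the type in Lemma \ref{LemFilt} are the
Stanley filtrations of Maclagan and Smith \cite{MS}.

The closest argument we know is Yanagawa's \cite{Ya} for strongly stable
ideals, which corresponds to $P$ being a chain. He constructs a pretty
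clean prime filtration, and deduces regularity from the sequentially
Cohen-Macaulay property and the form of the associated primes. What we
add is that for every $P$ the extra value $n+1$ continues the linear
quotients of $L(P,n;\cJ)$ all the way up to the unit ideal. This
filtration suffices as it stands, and nothing has to be known about
cleanness, depth or associated primes.

\medskip
Section \ref{SecIdeals} defines the ideals and attaches an isotone map
to each set of variables. Section \ref{SecQuot} states the theorems, and
Section \ref{SecEx} has two small examples. The theorems are proved in
Section \ref{SecProof}.

\section{The ideals and their isotone maps} \label{SecIdeals}

Fix a field $\kk$, a finite poset $P$, and a chain
$[n] = \{1 < \cdots < n\}$ with $n \geq 1$. Put $E = P \times [n]$ and
$S = \kk[x_e \mid e \in E]$. For $A \subseteq E$ we write $A^c$ for
$E \setminus A$, $m_A$ for the product of the variables indexed by $A$,
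and $(x_A)$ for the ideal these variables generate. The {\it support} of
a monomial is the set of $e \in E$ such that $x_e$ divides it.

\subsection{Graphs and ascents}
Let $\cH = \Hom(P,[n+1])$ be the set of isotone (order preserving) maps
$P \to [n+1]$, ordered pointwise. The {\it graph} and the {\it ascent}
of $\phi \in \cH$ are the following disjoint subsets of $E$:
\begin{align*}
\Ga\phi &= \{ (p,i) \in E \mid i = \phi(p) \}, \\
\La\phi &= \{ (p,i) \in E \mid i < \phi(p), \text{ and }
              \phi(q) \leq i \text{ for all } q < p \}.
\end{align*}
An element $p$ with $\phi(p) = n+1$ thus contributes nothing to the graph.

Let $\cJ$ be a poset ideal, that is, a downward closed subset, of $\cH$.
The {\it co-letterplace ideal} $L(P,n;\cJ) \subseteq S$ is generated by
the $m_{\Ga\phi}$ with $\phi \in \cJ$. The {\it letterplace ideal}
$L(n,P;\cJ) \subseteq S$ is its Alexander dual: it is spanned by the
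monomials whose support meets $\Ga\phi$ for every $\phi \in \cJ$.

The ideals of \cite{FGH} are those with $\cJ \subseteq \Hom(P,[n])$,
except that the letterplace variables are there written $x_{i,p}$.
Note that a poset ideal of $\Hom(P,[n])$ is also a poset ideal of $\cH$.

\subsection{The isotone map of a set of variables}

\begin{lemma} \label{LemMap}
For each $A \subseteq E$ there is exactly one $\phi_A \in \cH$ with
\[ \Ga\phi_A \subseteq A \quad \text{and} \quad \La\phi_A \subseteq A^c. \]
Every $\psi \in \cH$ with $\Ga\psi \subseteq A$ satisfies
$\phi_A \leq \psi$.
\end{lemma}

\begin{proof}
For any map $\phi : P \to [n+1]$, let $N_\phi(p)$ be the set of
$i \in [n+1]$ such that
\[ \phi(q) \leq i \text{ for all } q < p, \qquad \text{and} \qquad
   (p,i) \in A \text{ or } i = n+1. \]
Then $\phi$ is isotone with $\Ga\phi \subseteq A$ if and only if
$\phi(p) \in N_\phi(p)$ for all $p$. The condition
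$\La\phi \subseteq A^c$ says that no number less than $\phi(p)$ lies in
$N_\phi(p)$. Together the conditions read
\[ \phi(p) = \min N_\phi(p) \quad \text{for all } p \in P. \]
The set $N_\phi(p)$ contains $n+1$ and depends only on the values of
$\phi$ strictly below $p$. So this recursion has exactly one solution
$\phi_A$.

Let $\Ga\psi \subseteq A$, and assume by induction that
$\phi_A(q) \leq \psi(q)$ for all $q < p$. Then
$\psi(p) \in N_\psi(p) \subseteq N_{\phi_A}(p)$, which gives
$\phi_A(p) \leq \psi(p)$.
\end{proof}

Thus $\phi_A$ is the least map whose graph lies in $A$. Consequently
\begin{gather}
A \subseteq A' \ \Longrightarrow\ \phi_{A'} \leq \phi_A, \label{EqMon}\\
A \supseteq \Ga\psi \text{ for some } \psi \in \cJ
   \ \Longleftrightarrow\ \phi_A \in \cJ. \label{EqMem}
\end{gather}

\subsection{The ideals $L(P,n)$ and $L(n,P)$}
The ideal $L(P,n)$ is by definition the co-letterplace ideal of
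$\cJ = \Hom(P,[n])$. The ideal $L(n,P)$ is defined by its generators
$x_{p_1,1} \cdots x_{p_n,n}$, where $p_1 \leq \cdots \leq p_n$. The next
fact is \cite[Theorem 1.1]{EHM}. We need it only to see that our
theorems include $L(n,P)$.

\begin{proposition} \label{ProDual}
$L(n,P)$ is the letterplace ideal of $\cJ = \Hom(P,[n])$.
\end{proposition}

\begin{proof}
Let $p_1 \leq \cdots \leq p_n$. If the graph of $\phi \in \cH$ contains
no $(p_i,i)$, then $\phi(p_i) > i$ by induction on $i$. So
$\phi(p_n) = n+1$ and $\phi \notin \cJ$. This shows
$L(n,P) \subseteq L(n,P;\cJ)$.

Conversely, let $A$ meet the graphs of all maps in $\cJ$, and put
$\phi = \phi_{A^c}$. Its graph misses $A$, so $\phi(p_{n+1}) = n+1$ for
some $p_{n+1} \in P$. For $i = n, \ldots, 1$ choose $p_i$ minimal among
the $p \leq p_{i+1}$ with $\phi(p) > i$. Then
$(p_i,i) \in \La\phi \subseteq A$ for all $i \leq n$, and so
$m_A \in L(n,P)$.
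\end{proof}

\section{Regular quotients} \label{SecQuot}

Let $\alpha : E \to R$ be a map to a set $R$. Let $B$ be any basis, in
any order, of the space of linear forms in $S$ which vanish under the
substitution $x_e \mapsto x_{\alpha(e)}$. For instance $B$ may consist of
differences $x_e - x_{e'}$ with $\alpha(e) = \alpha(e')$.

We call a sequence {\it regular} on a module if each term is a
nonzerodivisor on the quotient by the preceding terms. For linear forms
on a nonzero graded quotient of $S$, the final quotient is automatically
nonzero.

\begin{theorem} \label{ThmLP}
Suppose any two distinct elements in a fiber of $\alpha$ can be named
$(p,i)$ and $(q,j)$ in such a way that $p \leq q$ and $i > j$. Then $B$
is regular on $S/L(n,P;\cJ)$ for every poset ideal $\cJ \subseteq \cH$,
and in particular on $S/L(n,P)$.
\end{theorem}

\begin{theorem} \label{ThmCoLP}
Suppose any two distinct elements in a fiber of $\alpha$ can be named
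$(p,i)$ and $(q,j)$ in such a way that $p < q$ and $i \geq j$. Then $B$
is regular on $S/L(P,n;\cJ)$ for every poset ideal $\cJ \subseteq \cH$,
and in particular on $S/L(P,n)$.
\end{theorem}

In the terminology of \cite{FGH}, the hypotheses say that the fibers are
left strict chains in $[n] \times P^{\mathrm{op}}$ and in
$P \times [n]^{\mathrm{op}}$, respectively. So Theorem \ref{ThmLP}
contains \cite[Theorems 2.1 and 5.12]{FGH}, and Theorem \ref{ThmCoLP}
contains \cite[Theorems 2.2 and 5.6]{FGH}. Those results assume in
addition that $R$ is a poset and that $\alpha$ is isotone.

\section{Examples} \label{SecEx}

Let $P = \{p < q\}$, and write $y_i = x_{p,i}$ and $z_i = x_{q,i}$.

\subsection{The two filtrations}
For $n = 2$ the poset $\cH$ has six elements.
\[
\begin{array}{c|ccc|ccc}
(\phi(p),\phi(q)) & (1,1) & (1,2) & (2,2) & (1,3) & (2,3) & (3,3) \\
\hline
m_{\Ga\phi} & y_1z_1 & y_1z_2 & y_2z_2 & y_1 & y_2 & 1 \\
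m_{\La\phi} & 1 & z_1 & y_1 & z_1z_2 & y_1z_2 & y_1y_2
\end{array}
\]
Read the graphs from the left. The first three generate $L(P,2)$.
Adjoining $y_1$, $y_2$ and $1$ in turn filters $S/L(P,2)$ with factors
$S/(z_1,z_2)$, $S/(y_1,z_2)$ and $S/(y_1,y_2)$. These are given by the
ascents in the same columns.

Read the ascents from the right. The first three generate $L(2,P)$.
Adjoining $y_1$, $z_1$ and $1$ in turn filters $S/L(2,P)$ with factors
$S/(y_2,z_2)$, $S/(y_1,z_2)$ and $S/(y_1,z_1)$. These are given by the
graphs.

\subsection{An identification which is not isotone}
For $n = 3$, Theorem \ref{ThmCoLP} shows that $y_3 - z_1,\ y_2 - z_2$ is
regular on $S/L(P,3)$. No isotone map has exactly these fibers, since it
would satisfy
$\alpha(p,2) \leq \alpha(p,3) = \alpha(q,1) \leq \alpha(q,2) = \alpha(p,2)$.

\section{Proof that the sequences are regular} \label{SecProof}

For disjoint sets $U, Z \subseteq E$, let $C(U,Z)$ be the set of
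monomials whose support contains $U$ and misses $Z$. These are the
products of $m_U$ with the monomials outside $(x_Z)$.

\begin{lemma} \label{LemFilt}
Let $I \subseteq S$ be a monomial ideal. Suppose the monomials outside
$I$ are partitioned into classes $C_k = C(U_k,Z_k)$, $k = 1, \ldots, r$,
such that all monomial multiples of elements of $C_k$ lie in
$I \cup C_1 \cup \cdots \cup C_k$. If $\alpha$ is injective on each
$Z_k$, then $B$ is regular on $S/I$.
\end{lemma}

\begin{proof}
The linear span $I_k$ of $I \cup C_1 \cup \cdots \cup C_k$ is an ideal,
and $I = I_0 \subseteq \cdots \subseteq I_r = S$. The quotient
$I_k/I_{k-1}$ has basis $C_k$, and all other monomials of $I_k$ vanish
in it. So multiplication by $m_{U_k}$ is an isomorphism of $S$-modules
\[ S/(x_{Z_k}) \longrightarrow I_k/I_{k-1}. \]
As $\alpha$ is injective on $Z_k$, no nonzero linear form in $(x_{Z_k})$
lies in the span of $B$. Hence $B$ stays linearly independent in the
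polynomial ring $S/(x_{Z_k})$, and so is regular on it.

It remains to recall that regularity passes to extensions. Let
$0 \to M' \to M \to M'' \to 0$ be exact, and let $b$ be a nonzerodivisor
on $M'$ and $M''$. By the snake lemma, $b$ is a nonzerodivisor on $M$
and the sequence stays exact modulo $b$. Repeating this, a sequence
which is regular on $M'$ and $M''$ is regular on $M$. So $B$ is regular
on $I_k/I$ by induction on $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmLP}]
Give a monomial with support $A$ the label $\phi_{A^c}$. By Lemma
\ref{LemMap}, the monomials with label $\phi$ form the class
$C(\La\phi,\Ga\phi)$. By \eqref{EqMem}, the monomials outside
$L(n,P;\cJ)$ are those with label in $\cJ$. By \eqref{EqMon}, passing to
a multiple can only raise the label. So Lemma \ref{LemFilt} applies,
with larger labels listed first, once $\alpha$ is injective on each
$\Ga\phi$.

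If $(p,i)$ and $(q,j)$ lie in $\Ga\phi$ and $p \leq q$, then
$i = \phi(p) \leq \phi(q) = j$. Hence no two distinct elements of
$\Ga\phi$ lie in the same fiber.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmCoLP}]
Give a monomial with support $A$ the label $\phi_A$. By Lemma
\ref{LemMap}, the monomials with label $\phi$ form the class
$C(\Ga\phi,\La\phi)$. By \eqref{EqMem}, the monomials outside
$L(P,n;\cJ)$ are those with label in $\cH \setminus \cJ$. By
\eqref{EqMon}, passing to a multiple can only lower the label. So Lemma
\ref{LemFilt} applies, with smaller labels listed first, once $\alpha$
is injective on each $\La\phi$.

If $(p,i)$ and $(q,j)$ lie in $\La\phi$ and $p < q$, then
$i < \phi(p) \leq j$. Hence no two distinct elements of $\La\phi$ lie in
the same fiber.
\end{proof}

Two known variants of the theorems follow in the same way.

\begin{remark}
In \cite[Remark 8.2]{FGH}, which is used for cointerval hypergraphs, $P$
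has a greatest element $t$, and $\cJ \subseteq \Hom(P,[n])$ is only
assumed closed under passing to smaller maps with the same value at $t$.
Theorem \ref{ThmCoLP} holds for such $\cJ$ too.

Put $Q = P \setminus \{t\}$. For $\phi \in \Hom(Q,[n+1])$, let $T\phi$ be
the set of $(t,j) \in E$ such that $\phi$, extended by $t \mapsto j$,
lies in $\cJ$. This set can only grow when $\phi$ is lowered. Label a
monomial with support $A$ by the map $\phi$ which Lemma \ref{LemMap},
applied to $Q$, attaches to $A \cap (Q \times [n])$. By minimality of
$\phi$, the monomial is in $L(P,n;\cJ)$ if and only if $A$ meets $T\phi$.
The classes outside the ideal are therefore
$C(\Ga\phi, \La\phi \cup T\phi)$. If $(p,i)$ and $(q,j)$ lie in
$\La\phi \cup T\phi$ and $p < q$, then $p \neq t$, and again
$i < \phi(p) \leq j$. So Lemma \ref{LemFilt} applies as before.
\end{remark}

\begin{remark}
The two theorems of \cite[Section 2]{FlP} concern a possibly infinite
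poset ideal $\cK \subseteq \Hom(P,\NN)$, where we number $\NN$ from $1$.
Its co-letterplace ideal is generated by the graphs of the
{\it markers}, the isotone maps from a poset ideal of $P$ to $\NN$ all of
whose isotone extensions to $P$ lie in $\cK$. Its letterplace ideal is
the Alexander dual. Both are taken in a finite set of variables which
includes those of the minimal generators.

Choose $n$ so that $E$ contains this set, and extend $\alpha$ to $E$ by
one-element fibers. Adjoining these unused variables does not affect
regularity. Extend each marker with values in $[n]$ to all of $P$ by the
value $n+1$. The resulting set $\cJ \subseteq \cH$ is a poset ideal.
Indeed, let $\psi \leq \phi$, where $\phi$ comes from a marker $\beta$.
Any isotone map $P \to \NN$ which agrees with $\psi$ on $\psi^{-1}([n])$
lies below the extension of $\beta$ by a large constant, and hence lies
in $\cK$. So $\psi \in \cJ$. The two ideals of $\cK$ are now
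$L(P,n;\cJ)$ and $L(n,P;\cJ)$, and Theorems \ref{ThmLP} and
\ref{ThmCoLP} apply to them.
\end{remark}

\end{document}
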